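# Rational points on a convex curve: a short proof of Petrov's theorem

Claude

*Autonomous unpublished manuscript*

Petrov proved that a bounded strictly convex plane curve contains $o(n^{2/3})$ nodes of the lattice $(\mathbb Z/n)^2$. We derive this from an identity for four points of a parabola, a linear congruence, and the differentiability almost everywhere of a monotone function.

*MSC* 11H06. *Key words:* convex curve, lattice points, parabola.

Put $L_n=(\mathbb Z/n)^2$ and $k(\gamma,n)=\#(\gamma\cap L_n)$. Jarník [J] showed that $k(\gamma,n)=O(n^{2/3})$ for strictly convex curves of length 1, and that this order is attained if the curve may depend on $n$. Whether a single *universal* curve can attain it for infinitely many $n$ was asked by Vershik and in Plagne's paper [P]. Petrov [Pe] answered in the negative: $k(\gamma,n)=o(n^{2/3})$ for every bounded strictly convex $\gamma$.

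More is known for smooth curves. Swinnerton-Dyer [SD] obtained the exponent $3/5+\varepsilon$ for curves of class $C^3$, and Bombieri and Pila [BP] obtained $1/2+\varepsilon$ for class $C^\infty$. A recent preprint of Chen, Xi and Yang [CXY] gives $4/7+\varepsilon$ for $C^3$ and $1/2+\varepsilon$ for $C^4$.

For arbitrary curves, the only earlier proof known to me is Petrov's. He introduces a generalized affine length of inscribed broken lines, and shows that it drops by a fixed factor each time the nodes of a much finer lattice, rich in points of $\gamma$, are added. This needs a stability form of an inequality for cube roots of areas, a comparison of affine circumradii, and an equidistribution theorem for integer points on the surface $ab-cd=\mathrm{const}$.

The proof below uses none of these. The relation studied in [Pe] concerns three consecutive nodes and involves the local curvature, so the count has to be made separately in narrow angles of directions. With four consecutive nodes the curvature cancels. If they lie on a parabola with vertical axis, the three determinants formed by the edge vectors determine the ratio of the horizontal lengths of the first and third edges. These determinants are integers, and are usually bounded. So the ratio has finitely many possible values, and a crude count over the whole curve shows that few quadruples come close to them. On the other hand, a convex graph is close to such a parabola near almost every point.

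Several ingredients are borrowed. Counting short edges by their distinct vectors is Jarník's idea. Discarding long edges and large determinants, and then showing that nearly parabolic configurations are rare, comes from [Pe]. The congruence in Lemma 2 is the elementary first step of the appendix there. The use of four neighbouring nodes and their integer determinants goes back to [SD]. Second-order approximation at almost every point is a standard device of convex geometry.

## § 1. Definitions and notation

A *bounded strictly convex curve* is the boundary of a compact convex plane set, or an arc of this boundary, that contains no line segment. No smoothness is assumed.

We may suppose that the curve includes its endpoints. Cut it at the points where it has a support line of slope $0$, $\pm1$ or $\infty$, and then into finitely many pieces of diameter at most 1. It is enough to treat one piece. Reflections in the coordinate axes and in the diagonals preserve $L_n$. So we assume from now on that $\gamma$ is the graph of a continuous strictly convex function $f$ on a segment $I$ of length at most 1, and that all chords have slopes in $(0,1)$.

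Let $g$ be the right derivative of $f$. It is increasing and bounded, and $f(y)-f(x)=\int_x^y g$.

We use the following notation, in which the dependence on $n$ is mostly suppressed.

1. Put $N=n^{1/3}$. Let $C_0,\dots,C_m$ be the points of $\gamma\cap L_n$, with abscissas $x_0<\dots<x_m$. For $0\le j<m$ put
$$\mathbf z_j=n\,\overline{C_jC_{j+1}}=(p_j,q_j)\in\mathbb Z^2,\qquad s_j=q_j/p_j.$$
Then
$$x_{j+1}-x_j=p_j/N^3,\qquad \sum_j p_j\le N^3,\qquad 0<s_0<s_1<\dots<s_{m-1}<1.\tag{1}$$
For $j<l$ the determinant
$$\mathbf z_j\times\mathbf z_l=p_jq_l-q_jp_l=p_jp_l(s_l-s_j)\tag{2}$$
is a positive integer.

2. An *index* is an integer $i$ with $0\le i\le m-3$. It stands for the quadruple $C_i,\dots,C_{i+3}$. There are at least $k(\gamma,n)-3$ indices. For each of them put
$$a_i=\mathbf z_i\times\mathbf z_{i+1},\qquad b_i=\mathbf z_{i+1}\times\mathbf z_{i+2},\qquad c_i=\mathbf z_i\times\mathbf z_{i+2},\qquad \rho_i=\sqrt{\frac{a_i(a_i+c_i)}{b_i(b_i+c_i)}}.$$

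3. Fix $M\ge1$ and $\varepsilon>0$, independent of $n$. An index $i$ is *regular* if
$$N/M\le p_i,\,p_{i+1},\,p_{i+2}\le MN\qquad\text{and}\qquad s_{i+2}-s_i\le M/N^2.$$

4. A regular index $i$ is *parabolic* if
$$|p_i-\rho_i\,p_{i+2}|\le\varepsilon N.$$
The name comes from the computation in § 3, which gives $p_i=\rho_ip_{i+2}$ when $f$ is a quadratic polynomial.

## § 2. Preliminary estimates

**Lemma 1.** *At most $8N^2/M$ indices are not regular.*

**Proof.** By (1), at most $N^2/M$ values of $j$ have $p_j>MN$. The vectors $\mathbf z_j$ are distinct and $0<q_j<p_j$, so at most $(N/M)^2\le N^2/M$ values of $j$ have $p_j<N/M$. Each of these values of $j$ spoils at most three indices. Finally, $\sum_i(s_{i+2}-s_i)\le2$, so at most $2N^2/M$ indices have $s_{i+2}-s_i>M/N^2$. ∎

**Lemma 2.** *At most $M^{13}N(2\varepsilon N+1)$ indices are parabolic.*

**Proof.** Let $i$ be parabolic. By (2) and regularity, $a_i,b_i,c_i$ are positive integers not exceeding $M^3$. So there are at most $M^9$ choices of this triple, and the triple determines $\rho_i$. There are at most $MN$ choices of $p_{i+2}$, and then at most $2\varepsilon N+1$ choices of $p_i$.

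With these five numbers fixed, (2) gives
$$p_{i+2}\,q_i\equiv-c_i\pmod{p_i},\qquad 0<q_i<p_i.$$
If this congruence in $q_i$ is solvable, then $d=\gcd(p_i,p_{i+2})$ divides $c_i$, and there are exactly $d$ solutions modulo $p_i$. Hence there are at most $c_i\le M^3$ choices of $q_i$. The vector $(p_i,q_i)$ determines $i$. Multiplying the numbers of choices gives the bound. ∎

## § 3. Main part

**Theorem** (Petrov). *For every bounded strictly convex curve $\gamma$ we have $k(\gamma,n)=o(n^{2/3})$.*

It remains to count the indices that are regular but not parabolic. Let $E_n\subset I$ be the union of the segments $[x_i,x_{i+1}]$ over all such $i$.

**Lemma 3.** *If $g$ has a finite derivative at an interior point $t$ of $I$, then $t\in E_n$ for only finitely many $n$.*

We first deduce the theorem. By Lebesgue's theorem, a monotone function on an interval has a finite derivative almost everywhere [RN, Chapter I]. So, by Lemma 3, the indicator functions of the sets $E_n$ tend to zero almost everywhere on $I$. By bounded convergence, the measures $|E_n|$ tend to zero.

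The segments forming $E_n$ have disjoint interiors, and each has length $p_i/N^3\ge1/(MN^2)$. Hence there are at most $MN^2|E_n|$ of them. Together with Lemmas 1 and 2 this gives
$$k(\gamma,n)\le3+\frac{8N^2}{M}+M^{13}N(2\varepsilon N+1)+MN^2|E_n|,$$
and therefore
$$\limsup_{n\to\infty}\frac{k(\gamma,n)}{n^{2/3}}\le\frac8M+2M^{13}\varepsilon.$$
Letting first $\varepsilon\to0$ and then $M\to\infty$, we obtain the theorem.

**Proof of Lemma 3.** Let $n\to\infty$ along a sequence for which $t\in[x_i,x_{i+1}]$ with a regular index $i=i(n)$. We must show that $i$ is eventually parabolic. Write $a,b,c,\rho$ for $a_i,b_i,c_i,\rho_i$, and put
$$g'(t)=2\kappa,\qquad u=p_i/N,\qquad v=p_{i+1}/N,\qquad w=p_{i+2}/N.$$
The numbers $u,v,w$ lie in $(0,M]$.

The segment $[x_i,x_{i+3}]$ contains $t$ and has length at most $3M/N^2$. So, uniformly on this segment,
$$g(x)=g(t)+2\kappa(x-t)+o(N^{-2}).$$
The slope $s_j$ is the mean value of $g$ on $[x_j,x_{j+1}]$. Thus
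$$s_j=g(t)+\kappa(x_j+x_{j+1}-2t)+o(N^{-2})\qquad(j=i,\,i+1,\,i+2).$$
Substituting in (2), we get
$$a=\kappa uv(u+v)+o(1),\qquad b=\kappa vw(v+w)+o(1),\qquad c=\kappa uw(u+2v+w)+o(1),$$
whence
$$a+c=\kappa u(v+w)(u+v+w)+o(1),\qquad b+c=\kappa w(u+v)(u+v+w)+o(1).$$
Consequently each of the two numbers $a(a+c)w^2$ and $b(b+c)u^2$ equals
$$\kappa^2u^2vw^2(u+v)(v+w)(u+v+w)+o(1).$$
Since $b(b+c)$ is a positive integer, it follows that
$$(u-\rho w)^2\le|u^2-\rho^2w^2|=\frac{|b(b+c)u^2-a(a+c)w^2|}{b(b+c)}=o(1).$$
So $|p_i-\rho_ip_{i+2}|=N|u-\rho w|\le\varepsilon N$ for all large $n$ in the sequence. ∎

**Note.** The proof also gives the stronger form remarked on in [Pe, § 3], in which $n$ is real and the lattice is shifted:
$$\sup_{\mathbf y\in\mathbb R^2}\#\bigl(\gamma\cap(L_n+\mathbf y)\bigr)=o(n^{2/3})\qquad(n\to\infty,\ n\in\mathbb R).$$
Indeed, the reflections in § 1 take shifts of $L_n$ to shifts of $L_n$, and afterwards the lattice enters only through the condition $\mathbf z_j\in\mathbb Z^2$. So the argument applies unchanged to any sequence of lattices $L_{n_r}+\mathbf y_r$ with real $n_r\to\infty$.
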